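\documentclass[11pt]{amsart}

\title{A short proof of existence and uniqueness for the Ricci flow on Riemannian groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{ppr}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}

\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Hilaire proved that the Ricci flow on a closed Riemannian groupoid with compact connected space of orbits has a unique maximal solution, whose curvature blows up if the maximal time is finite. We give a short proof that takes place on the space of units. It uses no frame bundle, no Haar system and no structure theory of pseudogroups.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of Ricci flows with bounded curvature may collapse, and then it has no limit among manifolds of the same dimension. Lott \cite{lott} showed that a limit can still be taken among Riemannian groupoids. Such an object consists of a Riemannian manifold $M$ and an \'etale groupoid $\G$ acting on it by local isometries. In general $M$ is incomplete and the space of orbits $M/\G$ is singular, so the usual existence and uniqueness theorems apply to neither. The basic result in this setting is due to Hilaire \cite[Theorem 1]{hilaire}.

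\begin{thm}\label{main}
Let $(\G,M)$ be a complete \'etale groupoid whose space of orbits is compact, and let $g_0$ be a $\G$-invariant Riemannian metric on $M$. The Ricci flow $\partial_t g=-2Ric(g)$ has a unique smooth $\G$-invariant solution with $g(0)=g_0$ on a maximal interval $[0,T)$. If $T<\infty$, then
\[
\lim_{t\to T}\ \sup_M |Rm|(\cdot,t)=\infty .
\]
\end{thm}

Completeness is a condition on the groupoid, not on the metric; it is recalled in Section~\ref{sec:groupoids}. The closed groupoids of \cite{hilaire} are complete by definition (see Subsections 2.1 and 2.2 there). The remaining hypotheses of that paper, namely effectiveness, closedness in the $1$-jet topology and connectedness of $M/\G$, will not be needed.

The proof in \cite{hilaire} rests on the structure theory of closed pseudogroups of isometries \cite{salem}, by which the quotient of the orthonormal frame bundle is a closed manifold. For existence, the Ricci--DeTurck equation is lifted to the frame bundle, supplemented by a vertical Laplacian and pushed down to that manifold. For uniqueness, the same quotient is used to construct a Haar system, its mean curvature form and an integration by parts formula, so that the energy argument of \cite{kotschwar1} applies. For Riemannian foliations the flow was introduced in \cite{lovric}. Bedulli, He and Vezzoni \cite{bedulli} proved its existence by the analogous frame bundle reduction, and its uniqueness for homologically orientable foliations.

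We replace these constructions by two observations.
\begin{enumerate}
\item The norm of an invariant tensor on any compact set is controlled by its norm on one open set that meets all orbits. Errors caused by a cutoff function can therefore be absorbed, and an ordinary bump function does the work of the Haar system.
\item Averaging over small balls preserves invariance and does not increase the supremum norm. Replacing the Laplacian by such an average turns the heat equation into an ordinary differential equation for invariant tensors. A weak limit of its solutions is an invariant solution of the heat equation. This does the work of the frame bundle.
\end{enumerate}

The other ingredients are known. We use DeTurck's trick \cite{deturck} with the usual contraction argument, Kotschwar's first-order energy \cite{kotschwar2}, and Hamilton's continuation argument \cite{hamilton}. The averaging operator is, up to normalization, the convolution Laplacian of Burago, Ivanov, Kurylev and Lu \cite{burago}. A probabilistic relative of the second observation appears in Mason's work on Riemannian foliations \cite{mason}. For orbifolds, Kleiner and Lott \cite{kleiner} pointed out that the local analysis and the maximum principle carry over from manifolds. The results we quote are all local statements on ordinary manifolds: linear Schauder theory, and standard computations for the Ricci flow. We do not revisit the $\mathcal F$-functional or the noncompact uniqueness theorem of \cite{hilaire}.

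Section~\ref{sec:groupoids} contains two elementary lemmas on groupoids and the solution of the heat equation. Uniqueness is proved in Section~\ref{sec:uniqueness}. Existence and the blowup of the curvature are proved in Section~\ref{sec:existence}.

\section{Riemannian groupoids}\label{sec:groupoids}

From now on $(\G,M,g_0)$ is as in Theorem~\ref{main}. Unless another metric is indicated, norms, balls $B_\delta(x)$, the measure $d\mu$, the connection $\nabla$ and the rough Laplacian $\Delta$ are those of $g_0$. The letter $C$ denotes a constant that may change from line to line.

\subsection{Invariant tensors}
The source and range maps $s,r:\G\to M$ are local diffeomorphisms. A \emph{$\G$-map} is a map $\gamma=r\circ\beta$, where $\beta$ is a section of $s$ over an open subset of $M$. We say that $\gamma$ \emph{extends} the arrows in the image of $\beta$. An arrow acts on tangent spaces by the differential of any extension. A tensor field is \emph{invariant} if all arrows, or equivalently all $\G$-maps, preserve it. The groupoid is \emph{complete} if any two points of $M$ have neighborhoods $V$ and $V'$ such that every arrow from $V$ to $V'$ extends to a $\G$-map on all of $V$.

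The projection $M\to M/\G$ is open and $M/\G$ is compact. We can therefore fix a set $U\subset M$ that meets every orbit and is a finite union of open coordinate balls. Coordinate balls are always assumed to be relatively compact in their charts.

Fix $\alpha\in(0,1)$. For tensors depending on $t\in[0,T]$, let $\|\cdot\|_{\alpha}$ and $\|\cdot\|_{2+\alpha}$ be the parabolic H\"older norms $C^{\alpha,\alpha/2}$ and $C^{2+\alpha,1+\alpha/2}$ of \cite{lsu}, summed over the balls that make up $U$. Thus $\|u\|_{2+\alpha}$ controls the norms $\|\cdot\|_\alpha$ of $u$, $\nabla u$, $\nabla^2u$ and $\partial_tu$, as well as the $\frac{1+\alpha}{2}$-H\"older seminorm of $\nabla u$ in $t$.

\begin{lma}\label{local}
\begin{enumerate}
\item[(a)] A tensor on $U$ that is preserved by the arrows from $U$ to $U$ has a unique invariant extension to $M$, with the same local regularity.
\item[(b)] For each compact $L\subset M$ there is a constant $C$ such that $\int_L w\,d\mu\leq C\int_U w\,d\mu$ for all continuous invariant functions $w\geq0$. Likewise, the H\"older norms of an invariant tensor on any fixed coordinate ball are bounded by a constant times those on $U$.
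\item[(c)] Let $g(t)$ be a family of metrics, and let $w$ be an invariant function on $M\times[t_0,t_1]$ that is $C^2$ in space and $C^1$ in time. Suppose that $(\partial_t-\Delta_{g(t)})w\leq\Phi(w)$, with $\Phi$ locally Lipschitz. Then $w$ is bounded above by the solution of $y'=\Phi(y)$, $y(t_0)=\max_M w(\cdot,t_0)$, as long as the latter exists.
\end{enumerate}
\end{lma}

\begin{proof}
Every point of $M$ has a neighborhood that some $\G$-map $\gamma$ embeds isometrically in one of the balls of $U$. For (a), extend a tensor $u$ by $\gamma^*u$; two choices of $\gamma$ differ by arrows from $U$ to $U$. For (b), cover the given set by finitely many such neighborhoods. For (c), note that $w(\cdot,t)$ takes all of its values on the compact set $\overline U$. The usual proof of the maximum principle \cite[Section 3.1]{topping} needs compactness only to find a first point at which $w$ touches a barrier, and such a point can be found in $\overline U$.
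\end{proof}

Since $\G$-maps are local isometries, the extension in (a) takes solutions of the heat equation or of the Ricci flow to solutions. The next lemma is our only use of completeness.

\begin{lma}\label{extension}
There is a $\delta>0$ such that $\exp_x$ maps the $\delta$-ball of $T_xM$ diffeomorphically onto $B_\delta(x)$ for each $x\in\overline U$, and every arrow from $x\in\overline U$ to $y\in\overline U$ extends to a $\G$-map that is an isometry from $B_\delta(x)$ onto $B_\delta(y)$.
\end{lma}

\begin{proof}
The first assertion holds for small $\delta$ because $\overline U$ is compact. Cover $\overline U\times\overline U$ by products $V\times V'$ as in the definition of completeness. By the Lebesgue number lemma, if $\delta$ is small then each set $B_\delta(x)\times\{y\}$ lies in one of them. An arrow from $x$ to $y$ thus extends to a $\G$-map $\gamma$ on $B_\delta(x)$. As a local isometry, $\gamma$ equals $\exp_y\circ\, d\gamma_x\circ\exp_x^{-1}$.
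\end{proof}

\subsection{The heat equation}
In this subsection all tensors are symmetric $2$-tensors. We recall the interior Schauder theorem for the problem
\begin{equation}\label{heat}
(\partial_t-\Delta)u=f,\qquad u(0)=0
\end{equation}
on a Riemannian manifold; see \cite[Chapters IV and VII]{lsu} and \cite[Chapter 9]{friedman}.

\medskip
\noindent\textbf{(S)} \emph{Let $V'\Subset V$ be coordinate balls and let $f\in C^{\alpha,\alpha/2}(V\times[0,2])$. Suppose that $u$ is bounded and measurable, and that
\begin{equation}\label{weak}
-\iint\langle u,\partial_t\xi+\Delta\xi\rangle\,d\mu\,dt=\iint\langle f,\xi\rangle\,d\mu\,dt
\end{equation}
for all smooth $\xi$ with compact support in $V\times[0,2)$. Then, up to a null set, $u$ is a classical solution of \eqref{heat} on $V'\times[0,1]$, and}
\[
\|u\|_{C^{2+\alpha,1+\alpha/2}(V'\times[0,1])}\leq C\big(\|f\|_{C^{\alpha,\alpha/2}(V\times[0,2])}+\|u\|_{L^\infty}\big).
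\]

This is often stated for classical solutions. The weak form follows, since $u$ differs locally from a classical solution by a weak solution of the homogeneous equation, and the latter, extended by zero to $t<0$, is smooth by hypoellipticity.

\begin{ppr}\label{linear}
Let $0<T\leq1$, and let $f$ be an invariant tensor on $M\times[0,T]$ with $\|f\|_\alpha<\infty$. Then \eqref{heat} has a unique invariant classical solution $u=Hf$. It satisfies $\|Hf\|_{2+\alpha}\leq C_0\|f\|_\alpha$, with $C_0$ independent of $f$ and $T$.
\end{ppr}

\begin{proof}
The difference $v$ of two solutions satisfies $(\partial_t-\Delta)|v|^2\leq0$, so it vanishes by Lemma~\ref{local}(c). To construct a solution, first extend $f$ to $[0,2]$ by setting $f(t)=f(T)$ for $t\geq T$.

For $0<\eps<\delta$ and $x\in U$, define
\[
A_\eps u(x)=\frac1{m_\eps}\int_{B_\eps(x)}\big(P_{xy}u(y)-u(x)\big)\,d\mu(y),
\qquad m_\eps=\frac12\int_{\{z\in\mathbb R^n:\,|z|<\eps\}}z_1^2\,dz,
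\]
where $n=\dim M$ and $P_{xy}$ is parallel transport from $y$ to $x$ along the radial geodesic. If $u$ is invariant, then Lemma~\ref{extension} shows that $A_\eps u$ is preserved by the arrows from $U$ to $U$. By Lemma~\ref{local}(a), $A_\eps$ is therefore a bounded operator on the Banach space of continuous invariant tensors with the supremum norm. For small $\tau>0$, the value of $(1+\tau A_\eps)u$ at any $x\in U$ is a weighted average of $u(x)$ and the tensors $P_{xy}u(y)$. Hence $\|1+\tau A_\eps\|\leq1$, and $e^{tA_\eps}=e^{-t/\tau}e^{(t/\tau)(1+\tau A_\eps)}$ has norm at most one for $t\geq0$. The invariant tensor
\[
u_\eps(t)=\int_0^te^{(t-\sigma)A_\eps}f(\sigma)\,d\sigma,\qquad 0\leq t\leq2,
\]
thus satisfies $\partial_tu_\eps=A_\eps u_\eps+f$, $u_\eps(0)=0$ and $|u_\eps|\leq2\sup|f|$. Along a sequence $\eps\to0$, it converges weakly in $L^2(U\times(0,2))$ to a tensor $u$ with the same bound.

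Let $\xi$ be smooth with compact support in $U\times[0,2)$. Since $P_{yx}$ is the adjoint of $P_{xy}$, Fubini's theorem gives, for small $\eps$,
\[
-\iint\langle u_\eps,\partial_t\xi+A_\eps\xi\rangle\,d\mu\,dt=\iint\langle f,\xi\rangle\,d\mu\,dt .
\]
For $y=\exp_xz$ we have $d\mu(y)=(1+O(|z|^2))\,dz$ and
\[
P_{xy}\xi(y)-\xi(x)=\nabla_z\xi+\tfrac12\nabla^2_{z,z}\xi+O(|z|^3).
\]
The term $\nabla_z\xi$ is odd in $z$, so $A_\eps\xi=\Delta\xi+O(\eps)$ uniformly. Therefore $u$ satisfies \eqref{weak}, and by (S) it is a classical solution on $U\times[0,1]$.

If a $\G$-map $\gamma$ is an isometry between open subsets of $U$, then the identity $\gamma^*u_\eps=u_\eps$ passes to the weak limit. As $u$ is continuous, $\gamma^*u=u$ at every point. By Lemma~\ref{local}(a), $u$ extends to an invariant solution on $M\times[0,1]$, still bounded by $2\sup|f|$.

It remains to estimate $u$. Apply the estimate in (S) to each ball $V'$ of $U$ and a slightly larger ball $V$. (For a classical solution, that estimate involves only the times $t\leq1$.) By Lemma~\ref{local}(b), its right side is at most $C\|f\|_\alpha$.
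\end{proof}

\section{Uniqueness of invariant solutions}\label{sec:uniqueness}

For a metric $g$ with Christoffel symbols $\Gamma$, the DeTurck vector field is $X(g)^k=g^{ij}(\Gamma^k_{ij}-\Gamma(g_0)^k_{ij})$. It is invariant when $g$ is. In this section and the next we use the pointwise identity \cite{deturck}, \cite[Lemma 2.1]{shi}
\begin{equation}\label{deturck}
-2Ric(g)+\mathcal L_{X(g)}g=g^{ij}\nabla_i\nabla_jg+Q(g,\nabla g).
\end{equation}
Here $Q$ is a universal sum of contractions of $g$, $g^{-1}$, $\nabla g$ and the curvature of $g_0$.

\begin{thm}\label{uniqueness}
If two smooth invariant Ricci flows $g$ and $\tilde g$ on $M\times[0,T]$ both start at $g_0$, then $g=\tilde g$.
\end{thm}

\begin{proof}
Following \cite{kotschwar2}, consider the invariant tensors
\[
h=g-\tilde g,\qquad Y^k=g^{ij}(\Gamma^k_{ij}-\tilde\Gamma^k_{ij}).
\]
Let $\ell(\cdots)$ denote any expression that is linear in its arguments, with coefficients that are smooth on $M\times[0,T]$ and may depend on the two flows. Then $g^{-1}-\tilde g^{-1}=\ell(h)$ and $X(g)-X(\tilde g)=Y+\ell(h)$. Moreover $\Gamma-\tilde\Gamma$, $Y$ and $Q(g,\nabla g)-Q(\tilde g,\nabla\tilde g)$ are all of the form $\ell(h,\nabla h)$. Subtracting the identities \eqref{deturck} for $g$ and $\tilde g$ gives
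\begin{equation}\label{hevol}
\partial_th=g^{ij}\nabla_i\nabla_jh+\ell(h,\nabla h,\nabla Y).
\end{equation}
Along a Ricci flow, the contracted Bianchi identity gives $g^{ij}\partial_t\Gamma_{ij}^k=-g^{kl}(2\,\mathrm{div}_gRic-dR)_l=0$. Using this for both flows, we obtain
\begin{equation}\label{Yevol}
\partial_tY^k=(\partial_tg^{ij})(\Gamma^k_{ij}-\tilde\Gamma^k_{ij})-(g^{ij}-\tilde g^{ij})\,\partial_t\tilde\Gamma^k_{ij}=\ell(h,\nabla h).
\end{equation}

Choose any smooth function $\phi\geq0$ with compact support $L$ and with $\phi=1$ on $U$. Put
\[
\mathcal E(t)=\int_M\big(|h|^2+|Y|^2\big)\,\phi\,d\mu .
\]
Differentiate using \eqref{hevol} and \eqref{Yevol}, and integrate by parts once in the terms containing $\nabla^2h$ or $\nabla Y$. All coefficients and their derivatives are bounded on $L\times[0,T]$. Hence, for some $c>0$,
\[
\mathcal E'\leq-c\int_M|\nabla h|^2\,\phi\,d\mu+C\int_L(|h|+|Y|)(|h|+|\nabla h|)\,d\mu .
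\]
The last integrand is invariant, so Lemma~\ref{local}(b) allows us to replace $L$ by $U$, where $\phi=1$. Young's inequality now gives $\mathcal E'\leq C\mathcal E$. Since $\mathcal E(0)=0$, the tensor $h$ vanishes on $U$, and therefore on $M$.
\end{proof}

\section{Short time existence of invariant solutions}\label{sec:existence}

\begin{thm}\label{existence}
For some $T>0$ there is a smooth invariant Ricci flow on $M\times[0,T]$ starting at $g_0$.
\end{thm}

\begin{proof}
We first solve the Ricci--DeTurck equation $\partial_tg=-2Ric(g)+\mathcal L_{X(g)}g$. Write $g=g_0+u$. By \eqref{deturck} and Proposition~\ref{linear}, it suffices to find a fixed point of $H\circ N$, where
\[
N(u)=(g^{ij}-g_0^{ij})\nabla_i\nabla_ju+Q(g_0+u,\nabla u).
\]
The number $\rho=2C_0\|N(0)\|_\alpha+1$ does not depend on $T\leq1$. Let $\mathcal B$ be the set of invariant symmetric $2$-tensors $u$ on $M\times[0,T]$ with $u(0)=0$ and $\|u\|_{2+\alpha}\leq\rho$. It is a complete metric space by Lemma~\ref{local}(b).

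If $u(0)=0$, then the suprema of $|u|$, $|\nabla u|$ and $|\nabla^2u|$, and the $\frac\alpha2$-H\"older seminorms of $u$ and $\nabla u$ in $t$, are at most $CT^{\alpha/2}\|u\|_{2+\alpha}$. Therefore
\[
\|u\|_\alpha+\|\nabla u\|_\alpha\leq CT^{\alpha/2}\|u\|_{2+\alpha}.
\]
In particular, $g_0+u\geq\frac12g_0$ for all $u\in\mathcal B$ when $T$ is small. In this range $g^{-1}$ and $Q$ are smooth functions of $(u,\nabla u)$. For $u,v\in\mathcal B$ it follows that
\begin{align*}
\|N(u)-N(v)\|_\alpha&\leq C\big(\|u\|_\alpha\|u-v\|_{2+\alpha}+\|u-v\|_\alpha+\|\nabla(u-v)\|_\alpha\big)\\
&\leq C_1T^{\alpha/2}\|u-v\|_{2+\alpha},
\end{align*}
where $C_1$ depends on $\rho$ but not on $T$. Choose $T$ so that $C_0C_1T^{\alpha/2}\leq\frac12$. Then $H\circ N$ is $\frac12$-Lipschitz on $\mathcal B$, and $\|HN(0)\|_{2+\alpha}\leq\rho/2$. So it is a contraction of $\mathcal B$ into itself and has a fixed point.

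The resulting metric $g$ is smooth on $M\times[0,T]$, by the usual local bootstrap. Indeed, in a chart each component solves a scalar equation $\partial_tg_{kl}-g^{ij}\partial_i\partial_jg_{kl}=q_{kl}(x,g,\partial g)$ with smooth initial value. If $g$ is locally in the parabolic H\"older class of order $m+\alpha$, where $m\geq2$, then the coefficients and the right side are in the class of order $m-1+\alpha$. Linear Schauder theory \cite[Chapter IV]{lsu} then puts $g$ in the class of order $m+1+\alpha$.

It remains to remove the Lie derivative. The vector field $X=X(g(t))$ is invariant, hence bounded. Decrease $T$ so that $T\sup|X|<\delta/2$. The trajectory of $-X$ starting at a point $x\in U$ cannot leave the relatively compact ball $B_{\delta/2}(x)$. The flow $\psi_t:U\to M$ of $-X$ is therefore defined for $t\in[0,T]$, and on $U$ we have
\[
\partial_t(\psi_t^*g)=\psi_t^*(\partial_tg-\mathcal L_Xg)=-2Ric(\psi_t^*g).
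\]
Given an arrow from $x\in U$ to $y\in U$, extend it to $\gamma:B_\delta(x)\to B_\delta(y)$ by Lemma~\ref{extension}. Trajectories that start near $x$ stay in $B_\delta(x)$, and $\gamma$ preserves $X$. So $\psi_t\circ\gamma=\gamma\circ\psi_t$ near $x$, and there
\[
\gamma^*\psi_t^*g=\psi_t^*\gamma^*g=\psi_t^*g.
\]
By Lemma~\ref{local}(a), $\psi_t^*g(t)$ extends to an invariant Ricci flow on $M$, and its initial value is $g_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorems~\ref{uniqueness} and~\ref{existence}, the invariant solutions starting at $g_0$ fit together into a unique maximal one, defined on an interval $[0,T)$. Suppose that $T<\infty$ and that $\sup_M|Rm|$ does not tend to infinity. We follow Hamilton's argument \cite{hamilton}.

Let $F_k=|\nabla^kRm|^2$, now computed with respect to $g(t)$. These functions are invariant, and they satisfy the standard pointwise inequalities \cite[Section 13]{hamilton}
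\begin{equation}\label{curv}
(\partial_t-\Delta_{g(t)})F_k\leq-2F_{k+1}+c(n,k)\sum_{i+j=k}(F_iF_jF_k)^{1/2}.
\end{equation}
For $k=0$, Lemma~\ref{local}(c) shows that if $F_0\leq K$ at some time, then $F_0\leq2K$ for a further period that depends only on $n$ and $K$. By assumption, one such $K>0$ works at times arbitrarily close to $T$. So $F_0$ is bounded on $M\times[0,T)$.

If $F_0,\dots,F_{k-1}$ are bounded, then \eqref{curv} gives a constant $C$ such that
\[
(\partial_t-\Delta_{g(t)})F_k\leq C(F_k+1),\qquad(\partial_t-\Delta_{g(t)})F_{k-1}\leq-2F_k+C .
\]
Hence $(\partial_t-\Delta_{g(t)})(F_k+CF_{k-1})\leq C+C^2$, and $F_k$ is bounded by Lemma~\ref{local}(c). Thus every $F_k$ is bounded.

With these bounds, integrating the Ricci flow equation and its spatial derivatives in $t$, in any chart, shows that $g$ extends to a smooth family of metrics on $M\times[0,T]$; see \cite[Section 14]{hamilton} or \cite[Section 5.3]{topping}. The metric $g(T)$ is invariant, so Theorem~\ref{existence} applies with $g(T)$ in place of $g_0$. The two flows join smoothly, because the equation determines all time derivatives at $t=T$ from $g(T)$. This contradicts the maximality of $T$.
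\end{proof}

\end{document}
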